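\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\mathcal L}
\newcommand{\Cone}{\mathcal C}

\title{Instance-Optimal Fault Tolerant Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset is $f$-fault-tolerant if a valid coreset can be filtered out of it after an adversary rewrites any $f$ of its entries. Prabhu, Schwiegelshohn and Shyam showed that sensitivity sampling achieves this with $O(fT/\eps)$ extra samples, where $T$ is the total sensitivity, and matched this bound on one family of $k$-means inputs. We replace $T$ by a \emph{smooth total sensitivity} $T_\eps\le T$, which can be arbitrarily smaller. For $k$-means we then determine the optimal size on \emph{every} input in every metric space. Up to constant factors in size and accuracy, it is the size of the smallest ordinary coreset plus $fT_\eps/\eps$. The bound is attained by splitting the entries of an arbitrary coreset, so no sampling is needed. We also give a polynomial-time decoder that works for all objectives without a sensitivity oracle. If the decoder may repair entries as well as filter them, $\max\{m,2f+1\}$ entries suffice to protect a coreset of size $m$, and this is optimal.
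\end{abstract}

\section{Introduction}

A coreset stands in for a dataset that is too large to keep. The standard example is $k$-means in a metric space $(X,d)$, where a set $S$ of centers has loss $L_P(S)=\sum_{p\in P}w_p\,d(p,S)^2$ on the weighted input $P$. A weighted multiset $\Omega$ is an $\eps$-coreset if $L_\Omega(S)\in(1\pm\eps)L_P(S)$ for all $S$. The same definition applies to any \emph{pointwise-loss objective} $L_P(S)=\sum_p w_p\ell_p(S)$ with $\ell_p\ge0$.

Prabhu, Schwiegelshohn and Shyam \cite{PSS} asked what happens when $f$ entries of a stored coreset are overwritten. A decoder sees only the damaged summary and must select from it a sub-multiset that is again a coreset. Suppose that sensitivity sampling needs $m$ samples and that $T$ is the total sensitivity. They proved that
\begin{equation}\label{eq:old}
m+O(\alpha fT/\eps)
\end{equation}
samples allow an $O(\eps)$-coreset to be recovered, given an oracle for $\alpha$-approximate sensitivities. For $k$-means $T=O(k)$, and they showed that $k$ basis vectors require $\Omega(fk/\eps)$ entries. We know of no later improvement.

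Both terms of \eqref{eq:old} reflect the method used. The first is the cost of sampling, although much smaller coresets may exist. The second is known to be necessary only on particular inputs.

\begin{tcolorbox}
How small can a fault-tolerant coreset of a \emph{given} dataset be?
\end{tcolorbox}

\subsection{Our Contributions}

The sensitivity $\sigma_P(p)$ is the least number $s_p$ with $w_p\ell_p(S)\le s_pL_P(S)$ for all $S$, and $T(P)=\sum_p\sigma_P(p)$. We allow a small fraction of each solution's loss to violate these inequalities. Write $x_+=\max\{x,0\}$.

\begin{definition}[Smooth total sensitivity]
A \emph{$\delta$-certificate} for $P$ is a nonnegative vector $(s_p)_{p\in P}$ such that
\[
\sum_{p\in P}\bigl(w_p\ell_p(S)-s_pL_P(S)\bigr)_+\le\delta L_P(S)\qquad\text{for every solution }S.
\]
Its \emph{mass} is $\sum_ps_p$. We write $T_\delta(P)$ for the least mass of a $\delta$-certificate.
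\end{definition}

Thus $T_\delta\le T_0=T$. Our first result shows that this quantity governs the price of a fault for every objective.

\begin{theorem}[Fault-tolerant sampling]\label{thm:general}
Fix $\eps\in(0,1/2]$, $f\ge1$, a pointwise-loss objective and an input $P$.
\begin{enumerate}
\item[(a)] If $m$ independent importance samples from some distribution form an $\eps$-coreset with probability at least $0.99$, then $P$ has an $f$-fault-tolerant $O(\eps)$-coreset of size
\[m+O(fT_\eps(P)/\eps).\]
\item[(b)] Every $f$-fault-tolerant $\eps$-coreset $\Omega$ satisfies $|\Omega|\ge fT_{2\eps}(\Omega)/(2\eps)$.
\end{enumerate}
\end{theorem}

The gain over \eqref{eq:old} is unbounded. There are least-squares inputs in $\mathbb R^d$ with $T=d$ and $T_\eps=O(\log(1/\eps))$. The ratio $T/T_\eps$ is unbounded for Euclidean $k$-means as well (Appendix~\ref{app:gap}). When $m$ is a sampling bound for all weighted inputs, part (a) can be applied to any coreset of $P$. The two parts then identify the price per fault as $\inf_\Omega T_\eps(\Omega)/\eps$, where $\Omega$ ranges over $\eps$-coresets, up to constant factors in the price and in $\eps$.

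Ideally, $m$ would be the size of the \emph{smallest} coreset, and the lower bound would depend on $P$ alone. For general objectives the first of these wishes is false (Appendix~\ref{app:counter}). Our main theorem achieves both for $k$-means. Let $m^\star(P,\eps)$ and $N^\star(P,f,\eps)$ be the least sizes of an $\eps$-coreset and of an $f$-fault-tolerant $\eps$-coreset of $P$.

\begin{theorem}[Instance-optimal $k$-means coresets]\label{thm:kmeans}
There are absolute constants $c,C>0$ such that, for every metric space, every $k$-means input $P$, all $k,f\ge1$ and all $\eps\in(0,1/2]$,
\[
\max\Bigl\{m^\star(P,\eps),\ c\,\frac{fT_\eps(P)}{\eps}\Bigr\}
\le N^\star(P,f,\eps)\le
m^\star(P,\eps/2)+C\,\frac{fT_\eps(P)}{\eps}.
\]
This holds whether or not coresets are required to consist of input points.
\end{theorem}

For instance, every Euclidean $1$-means input has an exact coreset of two points, so $N^\star=\Theta(f/\eps)$. In contrast, the term $m$ in \eqref{eq:old} is of order $\eps^{-2}$ already for an input of two points.

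Our last result concerns decoding. Say that an entry has \emph{$B$ bits} if its location has a $B$-bit description and its weight is a positive fraction with numerator and denominator at most $2^B$.

\begin{theorem}[Decoding without an oracle]\label{thm:code}
Let $\Omega$ have $N\ge2f+1$ entries of $B$ bits, and let $\eta\in(0,1)$. In polynomial time one can multiply each weight by a factor in $[1,1+\eta]$ so that the resulting multiset is recovered exactly, in polynomial time, after any $f$ corruptions. If $N\ge3f$, the new entries have $O(B+\log(N/\eta))$ bits. Alternatively, with $2N$ entries, the total weight at every location can be left unchanged.
\end{theorem}

This gives efficient filtering decoders for Theorems~\ref{thm:general} and~\ref{thm:kmeans}, with no oracle and no factor $\alpha$. It also shows that the lower bound of \cite{PSS} does not extend to decoders that repair entries. For such decoders the overhead is $O(f)$ for any objective. This includes fair clustering and directional width, which were left open in \cite{PSS}.

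\subsection{Technical Overview}

\paragraph{Splitting replaces sampling.}
A summary is decodable essentially when no $f$ entries carry more than an $\eps$ fraction of any solution's loss. Given a certificate $s$, we obtain this property by cutting each entry $q$ into about $fs_q/\eps$ equal copies. Conversely, a summary with this property has a uniform certificate. The problem therefore reduces to understanding $T_\eps(\Omega)$ for coresets $\Omega$. For samples, a contraction inequality bounds it in terms of $T_\eps(P)$.

\paragraph{Why clustering is rigid.}
For $k$-means we prove that \emph{all} coresets of $P$ have the same smooth total sensitivity, up to constants. We first show that mixtures of solutions can imitate the square of any Lipschitz function. By duality, every coreset can then be transported into a constant multiple of $P$ at a cost comparable to the optimal clustering cost, and certificates travel along the transport plan. This step loses a constant factor in the smoothing parameter. We recover that factor by greedily replacing certificates with Lipschitz ones.

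\paragraph{Limitations.}
Our constants are large, especially in Lemma~\ref{lem:stable}. We do not know how to compute optimal certificates efficiently. For $k$-means, our polynomial-time encoder takes any coreset and adds $O(fT(P)/\eps)$ entries (Remark~\ref{rem:efficient}). The efficient decoder reads low-order digits of the uncorrupted weights. The size bounds in Theorems~\ref{thm:general} and~\ref{thm:kmeans} do not rely on this device.

\subsection{Related Work}

\paragraph{Robust statistics and erasures.}
The model is that of \cite{PSS}, and the erasure attack in Lemma~\ref{lem:converse} is theirs. The notion of resilience and the overlap argument in Lemma~\ref{lem:decode} are adapted from Steinhardt, Charikar and Valiant \cite{SCV}. Our least-squares example is an erasure-robust frame, and random frames are known to tolerate many erasures \cite{FM,Wang}. Theorem~\ref{thm:code} applies standard syndrome techniques from set reconciliation and secure sketches \cite{MTZ,DORS}.

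\paragraph{Coresets.}
Sensitivity sampling originates in \cite{LS,FL} and is near-optimal for $k$-means in the worst case \cite{BCPSS}. Our smoothing is analogous to that of smooth entropies \cite{RW}. Coresets for objectives with outliers \cite{ILWW,HLW} modify the loss, whereas here the summary itself is attacked. Optimal transport has been used to construct coresets \cite{CGS}; Lemma~\ref{lem:transport} goes in the opposite direction. The greedy net in Lemma~\ref{lem:sim} follows the filtering step of \cite{CGTS}, and the formula in Remark~\ref{rem:efficient} resembles the radii of \cite{MP}.

\section{Model and Preliminaries}

A weighted multiset $Q$ is a finite collection of entries $(q,w_q)$, and $|Q|$ counts the entries. Entries of weight zero are ignored whenever we divide by weights. We assume that some solution has positive loss on the input. Then $T_\delta(P)\ge1-\delta$, and $T_\delta(P)$ is nonincreasing in $\delta$.

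An \emph{$f$-fault corruption} replaces at most $f$ entries by arbitrary entries of nonnegative weight.

\begin{definition}[\cite{PSS}]
An $\eps$-coreset $\Omega$ of $P$ is \emph{$f$-fault-tolerant} if some decoder maps every $f$-fault corruption $\widetilde\Omega$ to a sub-multiset of $\widetilde\Omega$, with unchanged weights, that is an $\eps$-coreset of $P$.
\end{definition}

We call such decoders \emph{filtering}. Our decoders know only the objective and the numerical parameters. Our lower bounds for filtering hold even if the decoder knows $P$.

\begin{definition}
$Q$ is \emph{$(f,\delta)$-resilient} if, for every solution $S$, any set of at most $f$ entries has total loss at most $\delta L_Q(S)$.
\end{definition}

\section{Fault Tolerance from Certificates}

We prove Theorem~\ref{thm:general} using four lemmas. The first two give the encoder and the decoder.

\begin{lemma}[Splitting]\label{lem:split}
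Let $s$ be a $\delta$-certificate for $\Omega$ and let $\gamma>0$. Split each entry $q$ into $n_q=\max\{1,\lceil fs_q/\gamma\rceil\}$ copies of weight $w_q/n_q$. The result has the same loss function, has size at most $|\Omega|+(f/\gamma)\sum_qs_q$, and is $(f,\gamma+\delta)$-resilient.
\end{lemma}

\begin{proof}
Only resilience needs proof. Fix $S$, and put $L=L_\Omega(S)$ and $e_q=(w_q\ell_q(S)-s_qL)_+$. A copy of $q$ has loss at most $\gamma L/f+e_q/n_q$. So any $f$ copies have loss at most $\gamma L+\sum_qe_q\le(\gamma+\delta)L$.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
Let $\Omega$ be $(f,\delta)$-resilient with $\delta\le1/4$. A filtering decoder recovers from any $f$-fault corruption a multiset $Q$ with $L_Q\in(1\pm2\delta)L_\Omega$. In particular, if $\Omega$ is also an $\eps$-coreset with $\eps\le1/2$, then it is an $f$-fault-tolerant $(\eps+3\delta)$-coreset.
\end{lemma}

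\begin{proof}
The decoder deletes $f$ entries so that the remainder $Q$ is $(f,\frac{\delta}{1-\delta})$-resilient. This is possible: deleting any $f$ entries that include all corrupted ones leaves a part of $\Omega$ with loss at least $(1-\delta)L_\Omega$.

Any such $Q$ misses at most $2f$ entries of $\Omega$, so $L_Q\ge(1-2\delta)L_\Omega$. It contains at most $f$ corrupted entries, so $L_Q\le L_\Omega+\frac{\delta}{1-\delta}L_Q$. Hence $L_Q\le\frac{1-\delta}{1-2\delta}L_\Omega\le(1+2\delta)L_\Omega$.
\end{proof}

\begin{lemma}[Converse]\label{lem:converse}
If $\Omega$ is an $f$-fault-tolerant $\eps$-coreset and $\delta=2\eps/(1+\eps)$, then $T_\delta(\Omega)\le\delta|\Omega|/f$.
\end{lemma}

\begin{proof}
The adversary may set any $f$ weights to zero, and filtering cannot increase the loss. So the other entries have loss at least $(1-\eps)L_P\ge(1-\delta)L_\Omega$, and $\Omega$ is $(f,\delta)$-resilient. For each $S$, fewer than $f$ entries can therefore have loss above $\delta L_\Omega(S)/f$, and their total loss is at most $\delta L_\Omega(S)$. Thus $s_q=\delta/f$ is a $\delta$-certificate.
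\end{proof}

Importance sampling draws $p_1,\dots,p_m$ independently from a distribution $\pi$ on $P$ and gives $p_i$ the weight $w_{p_i}/(m\pi_{p_i})$.

\begin{lemma}[Sampling preserves certificates]\label{lem:sample}
Let $\eps\le1/2$, and suppose the sample $\Omega$ is an $\eps$-coreset with probability at least $0.99$. Then, with probability at least $2/3$, it is an $\eps$-coreset with $T_{4400\eps}(\Omega)\le22\,T_\eps(P)$.
\end{lemma}

\begin{proof}
We use three facts from \cite[Proposition~2.3, Proposition~6.8, Theorem~4.12]{LT}. Let $D=\sum_iD_i$ be a sum of independent symmetric random vectors in a normed space, and let $\xi_i$ be independent uniform signs.
\begin{itemize}
\item (L\'evy) $\Pr[\max_i\|D_i\|>t]\le2\Pr[\|D\|>t]$.
\item (Hoffmann-J\o rgensen) If $\Pr[\|D\|>t]\le1/24$, then $\E\|D\|\le6\,\E\max_i\|D_i\|+6t$.
\item (Contraction) If $U\subseteq\mathbb R^m$ is bounded and each $\phi_i$ is $1$-Lipschitz with $\phi_i(0)=0$, then $\E\sup_{t\in U}\sum_i\xi_i\phi_i(t_i)\le\E\sup_{t\in U}\sum_i\xi_it_i$.
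\end{itemize}
Solutions with $L_P(S)=0$ have zero loss on every sample and can be ignored. Let $s$ be an optimal $\eps$-certificate for $P$. For $\pi_p>0$ set
\[
y_p(S)=\frac{w_p\ell_p(S)}{m\pi_pL_P(S)},\qquad a_p=\frac{s_p}{m\pi_p}.
\]
Let $\|\cdot\|$ be the supremum norm over $S$. By hypothesis, $\|\sum_iy_{p_i}-\mathbf1\|\le\eps$ with probability at least $0.99$.

\emph{Removing rare points.} Draw a second sample $(p_i')$ and put $D_i=y_{p_i}-y_{p_i'}$. Then $\Pr[\|D\|>2\eps]\le0.02$, and L\'evy's inequality gives $\Pr[\|D_1\|\le2\eps]^m\ge0.96$. Hence, for some $p_0$, the set $G=\{p:\|y_p-y_{p_0}\|\le2\eps\}$ has $\pi(G)^m\ge0.96$.

From now on, condition both samples on lying in $G$. The draws remain independent, and each sample fails to be an $\eps$-coreset with probability at most $1/96$. Also $\|D_i\|\le4\eps$. The Hoffmann-J\o rgensen inequality with $t=2\eps$ gives $\E\|D\|\le36\eps$.

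\emph{The Rademacher average.} Let $\bar y=\E y_{p_1}$. By Jensen's inequality and the symmetry of the $D_i$, both $\E\|\sum_i(y_{p_i}-\bar y)\|$ and $\E\|\sum_i\xi_i(y_{p_i}-\bar y)\|$ are at most $36\eps$. By Markov's inequality, some sample is an $\eps$-coreset and has $\|\sum_iy_{p_i}-m\bar y\|\le72\eps$. So $\|m\bar y-\mathbf1\|\le73\eps$. Since $\sum_i\xi_i$ has mean zero and does not depend on $S$,
\[
\E\sup_S\sum_i\xi_iy_{p_i}(S)=\E\sup_S\sum_i\xi_i\Bigl(y_{p_i}(S)-\frac1m\Bigr)\le36\eps+73\eps=109\eps.
\]

\emph{The certificate.} Let $Z(S)=\sum_i(y_{p_i}(S)-a_{p_i})_+$. For each $S$ we have $\E Z(S)\le\eps/\pi(G)\le2\eps$. Symmetrization and contraction give
\[\E\sup_SZ(S)\le2\eps+2\cdot109\eps=220\eps.\]
Moreover $\E\sum_ia_{p_i}\le1.1\,T_\eps(P)$. We apply Markov's inequality twice and remove the conditioning. With probability at least $0.96(1-0.2-1/96)>2/3$, the sample is an $\eps$-coreset, $\sup_SZ(S)\le2200\eps$, and $\sum_ia_{p_i}\le11\,T_\eps(P)$. In that case $L_P\le2L_\Omega$, so $(2a_{p_i})_i$ is a $4400\eps$-certificate for $\Omega$.
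\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (a), we may assume $4401\eps\le1/4$, since otherwise the empty output has error $O(\eps)$. Take the sample from Lemma~\ref{lem:sample} and split it with $\gamma=\eps$. The result is an $(f,4401\eps)$-resilient $\eps$-coreset of size at most $m+22fT_\eps(P)/\eps$, and Lemma~\ref{lem:decode} applies. Part (b) follows from Lemma~\ref{lem:converse}, because $\delta\le2\eps$.
\end{proof}

\section{Instance-Optimal Coresets for $k$-Means}

Let $(X,d)$ be a metric space with at least two points. A solution is a nonempty set of at most $k$ centers. In unbounded spaces such as $\mathbb R^d$, this is equivalent to using exactly $k$ centers.

Write $d_S(x)=d(x,S)$ and $P[F]=\sum_pw_pF(p)$. Let $\Lip$ be the set of nonnegative $1$-Lipschitz functions on $X$; it is closed under pointwise maxima. Let $\Cone$ be the set of finite nonnegative combinations of the functions $d_S^2$. Set $\Delta=\inf_SL_P(S)$. If $\Delta=0$, then $P$ has at most $k$ distinct locations. So there is always a solution $A$ with $L_P(A)\le2\Delta$. Throughout, $K=1200$.

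\subsection{Simulating Lipschitz Functions}

\begin{lemma}\label{lem:sim}
For every solution $A$ and every $g\in\Lip$, there is $F\in\Cone$ with $g^2\le F\le K(g^2+d_A^2)$ on $X$.
\end{lemma}

\begin{proof}
Put $E=g^2+d_A^2$. Scan $A$ in nondecreasing order of $g$, and keep $a$ unless a center kept earlier lies within distance $g(a)$. Let $A_0$ be the set of kept centers. Distinct $b,b'\in A_0$ satisfy $d(b,b')>\max\{g(b),g(b')\}$. So the balls $U_b=\{y:d(y,b)<g(b)/2\}$ are disjoint, and $U_b$ contains no other kept center.

Given $x$, let $a\in A$ be nearest to $x$. Some $b\in A_0$ has $d(a,b)\le g(a)$ and $g(b)\le g(a)\le g(x)+d_A(x)$. Therefore
\begin{equation}\label{eq:net}
d(x,b)^2\le(2d_A(x)+g(x))^2\le5E(x),\qquad g(b)^2\le2E(x).
\end{equation}

Suppose first that $U_b=X$ for some $b$. Then $g(b)/2\le g\le3g(b)/2$, and $X$ has finite diameter $D>0$. Pick $y,y'$ at distance at least $D/2$. The function $d_{\{y\}}^2+d_{\{y'\}}^2$ takes values in $[D^2/8,2D^2]$. Multiplying it by $18g(b)^2/D^2$ gives $F\in\Cone$ with $g^2\le F\le144g^2$.

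Otherwise, for each $b\in A_0$ with $g(b)>0$, let $r_b=d(b,X\setminus U_b)\ge g(b)/2$. Choose $\hat b\notin U_b$ with $d(b,\hat b)\le2r_b$. Draw an arc $b\to b'$ if $\hat b\in U_{b'}$. This graph has no loops and has out-degree at most one, so it has a proper $3$-coloring.

Form a random solution $S$ from $A_0$ as follows. Choose a color uniformly. Then move each $b$ of that color with $g(b)>0$ to $\hat b$, independently with probability $g(b)^2/(4r_b^2)$. Define
\[F=25\,d_{A_0}^2+75\,\E\,d_S^2\in\Cone.\]

\emph{Upper bound.} The expected squared displacement of $b$ is at most $g(b)^2$. By \eqref{eq:net}, $d_{A_0}^2\le5E$ and $\E\,d_S^2\le10E+4E$. Hence $F\le1175E$.

\emph{Lower bound.} If $d_{A_0}(x)\ge g(x)/5$, the first term of $F$ suffices. Otherwise some $b\in A_0$ has $d(x,b)<g(x)/5$. Then $g(b)>4g(x)/5$, and so $d(x,b)<g(b)/4\le r_b/2$. The center $b$ moves with probability $g(b)^2/(12r_b^2)$. When it does, the coloring ensures that $S\cap U_b=\emptyset$, so $d_S(x)\ge r_b/2$. Thus $\E\,d_S(x)^2\ge g(b)^2/48\ge g(x)^2/75$.
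\end{proof}

\subsection{Transporting Certificates}

Call $P$ and $Q$ \emph{comparable} if $L_P/2\le L_Q\le2L_P$ on all solutions. This relation is symmetric. It holds whenever $Q$ is a $1/2$-coreset of $P$.

\begin{lemma}\label{lem:transport}
If $P$ and $Q$ are comparable, then $T_{8K\delta}(Q)\le16K+8K\,T_\delta(P)$ for all $\delta\ge0$.
\end{lemma}

\begin{proof}
For $g\in\Lip$, take $F$ from Lemma~\ref{lem:sim} with $L_P(A)\le2\Delta$. Comparability extends linearly to $\Cone$, so
\begin{equation}\label{eq:lipcomp}
Q[g^2]\le Q[F]\le2P[F]\le2K\,P[g^2]+4K\Delta.
\end{equation}
Consider the linear program
\[
\min\sum_{q,p}x_{qp}\,d(q,p)^2\quad\text{subject to}\quad\sum_px_{qp}=w_q,\quad\sum_qx_{qp}\le2Kw_p,\quad x\ge0.
\]
Its dual maximizes $\sum_qw_q\phi_q-2K\sum_pw_p\psi_p$ subject to $\psi\ge0$ and $\phi_q\le\psi_p+d(q,p)^2$. Given a dual solution, the function $g(y)=\min_p\sqrt{\psi_p+d(y,p)^2}$ lies in $\Lip$. It satisfies $g(q)^2\ge\phi_q$ and $g(p)^2\le\psi_p$. By \eqref{eq:lipcomp}, the dual value is at most $4K\Delta$. The dual is feasible, so the primal has a solution $x$ of cost at most $4K\Delta$.

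Let $s$ be an optimal $\delta$-certificate for $P$, and define
\[
s'_q=4\sum_px_{qp}\Bigl(\frac{d(q,p)^2}{\Delta}+\frac{s_p}{w_p}\Bigr).
\]
If $\Delta=0$, the transport cost is zero and we omit the first term. The mass of $s'$ is at most $16K+8K\,T_\delta(P)$.

Fix $S$ and put $e_p=(w_pd_S(p)^2-s_pL_P(S))_+$. We have $d_S(q)^2\le2d(q,p)^2+2d_S(p)^2$ and $\Delta\le L_P(S)\le2L_Q(S)$. Hence
\[
w_qd_S(q)^2\le s'_qL_Q(S)+2\sum_p\frac{x_{qp}}{w_p}\,e_p.
\]
Summed over $q$, the last term is at most $4K\delta L_P(S)\le8K\delta L_Q(S)$.
\end{proof}

\subsection{Changing the Smoothing Parameter}

\begin{lemma}\label{lem:stable}
For each $M\ge1$ there is a constant $C_M$ such that $T_{\delta/M}(P)\le C_M\,T_\delta(P)$ for every $k$-means input $P$ and every $\delta\in(0,2/3]$.
\end{lemma}

\begin{proof}
Let $s$ be an optimal $\delta$-certificate, with mass $\tau\ge1/3$.

Suppose $\Delta=0$, so that $P$ has $r\le k$ locations. For each location, some solution has positive loss there and zero loss elsewhere. So $s$ has mass at least $1/3$ at each location, and $T_0(P)\le r\le3\tau$.

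Otherwise, scale the weights so that $\Delta=1$, and fix $A$ with $P[d_A^2]\le2$. Write $\|g\|^2=P[g^2]$ and $\theta(p)=s_p/w_p$, so that $P[\theta]=\tau$. Since $x\mapsto x_+$ is sublinear, the certificate inequality extends to the cone:
\begin{equation}\label{eq:cone}
P\bigl[(F-P[F]\,\theta)_+\bigr]\le\delta\,P[F]\qquad(F\in\Cone).
\end{equation}

\emph{Step 1: a Lipschitz certificate.} We construct $u\in\Lip$ with $\|u\|^2\le6K\tau$ such that
\begin{equation}\label{eq:u}
\|(g-u)_+\|^2\le6K\delta\qquad\text{for all }g\in\Lip\text{ with }\|g\|\le1.
\end{equation}
For such a $g$, Lemma~\ref{lem:sim} gives $F\ge g^2$ with $P[F]\le3K$. By \eqref{eq:cone}, $P[(g^2-3K\theta)_+]\le3K\delta$.

Start with $u=0$. While some such $g$ has $P[(g^2-u^2)_+]>6K\delta$, replace $u$ by $\max\{u,g\}$. After $n$ rounds using $g_1,\dots,g_n$, we have $u^2\le3K\theta+\sum_i(g_i^2-3K\theta)_+$ on $P$. Therefore
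\[6K\delta n\le\|u\|^2\le3K\tau+3K\delta n.\]
So the process stops with $n\le\tau/\delta$ and $\|u\|^2\le6K\tau$. Finally, $(g-u)_+^2\le(g^2-u^2)_+$ gives \eqref{eq:u}.

\emph{Step 2: a function that absorbs a fixed fraction.} Let $R=18K$ and $\kappa=1/(2R+2)$. For any $\gamma>0$, we construct $v\in\Lip$ with $\|v\|^2=O(\tau)$, the constant being independent of $\gamma$, such that
\begin{equation}\label{eq:v}
\|\min\{h,v\}\|^2\ge\kappa\|h\|^2\qquad\text{for all }h\in\Lip\text{ with }\gamma\le\|h\|^2\le1.
\end{equation}
Start with $v_0=0$. While some $h_i$ violates \eqref{eq:v} for $v_{i-1}$, set $v_i=\max\{v_{i-1},h_i\}$. Group consecutive rounds into blocks, closing a block as soon as its sum of $\|h_i\|^2$ reaches $R$. That sum is then at most $R+1$.

Consider a closed block. Let $H$ be the maximum of its functions $h_i$, and let $v^-$ and $v^+$ be the values of $v$ before and after it. Round $i$ increases $\|v\|^2$ by $\|h_i\|^2-\|\min\{h_i,v_{i-1}\}\|^2\ge(1-\kappa)\|h_i\|^2$. The total increase over the block is at most $\|H\|^2$. Also $v^-\le v_{i-1}$ throughout the block. Hence
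\[
9K\le\|H\|^2\le R+1,\qquad\|\min\{H,v^-\}\|^2\le\kappa(R+1)=\tfrac12.
\]
Lemma~\ref{lem:sim} applied to $H$ gives $F$ with $9K\le P[F]\le K(R+3)$. Put $\psi=(R+3)\theta$. By \eqref{eq:cone} and $\delta\le2/3$,
\[
3K\le\tfrac13P[F]\le P\bigl[\min\{F,P[F]\,\theta\}\bigr]\le K\,P[\min\{H^2,\psi\}]+K\,P[d_A^2].
\]
Thus $P[\min\{H^2,\psi\}]\ge1$. Checking the cases $H\le v^-$ and $H>v^-$ separately, we see that pointwise
\[
\min\{(v^+)^2,\psi\}-\min\{(v^-)^2,\psi\}\ge\min\{H^2,\psi\}-\min\{H,v^-\}^2.
\]
So each closed block raises the potential $P[\min\{v^2,\psi\}]$ by at least $1/2$. This potential never exceeds $(R+3)\tau$, so at most $2(R+3)\tau$ blocks close. Each round adds at least $\gamma$ to the sum of its block, so the process stops. At that point $\|v\|^2\le\sum_i\|h_i\|^2=O(\tau)$.

\emph{Step 3: shrinking the excess.} Choose an integer $J=J(M)$ with $6K(1-\kappa)^J\le1/(2M)$. Take $v$ from Step 2 with $\gamma=\delta/(2M4^J)$. Fix a solution $S$. Since $L_P(S)\ge1$, the function $g=d_S/\sqrt{L_P(S)}$ lies in $\Lip$, and $\|g\|=1$. Define
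\[h_0=(g-u)_+,\qquad h_{j+1}=(h_j-2^{j+1}v)_+.\]
Then $h_j$ is $2^{j+1}$-Lipschitz, and $\|h_j\|\le1$ is nonincreasing in $j$. If $j<J$ and $\|h_j\|^2>\delta/(2M)$, then \eqref{eq:v} applies to $h_j/2^{j+1}$ and gives
\[
\|h_{j+1}\|^2\le\|h_j\|^2-\|\min\{h_j,2^{j+1}v\}\|^2\le(1-\kappa)\|h_j\|^2.
\]
Together with \eqref{eq:u}, this yields $\|h_J\|^2\le\delta/(2M)$.

The function $\rho=u+2^{J+1}v$ does not depend on $S$. Since $g\le\rho+h_J$, we have $g^2\le2\rho^2+2h_J^2$. Therefore $s'_p=2w_p\rho(p)^2$ is a $(\delta/M)$-certificate, and its mass is $O_M(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kmeans}]
Let $P$ and $Q$ be comparable, $\delta\in(0,2/3]$ and $M\ge1$. Lemmas~\ref{lem:transport} and~\ref{lem:stable}, together with $T_\delta(P)\ge1/3$, give
\begin{equation}\label{eq:invariant}
T_{\delta/M}(Q)\le16K+8K\,T_{\delta/(8KM)}(P)=O_M\bigl(T_\delta(P)\bigr).
\end{equation}

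\emph{Upper bound.} Let $\Omega$ be any $(\eps/2)$-coreset. By \eqref{eq:invariant}, it has an $(\eps/12)$-certificate of mass $O(T_\eps(P))$. Splitting with $\gamma=\eps/12$ adds $O(fT_\eps(P)/\eps)$ entries and no new locations. The result is $(f,\eps/6)$-resilient. By Lemma~\ref{lem:decode}, it is an $f$-fault-tolerant $\eps$-coreset.

\emph{Lower bound.} Let $\Omega$ be an $f$-fault-tolerant $\eps$-coreset. It is an $\eps$-coreset, so $|\Omega|\ge m^\star(P,\eps)$. Put $\delta=2\eps/(1+\eps)\le\min\{2\eps,2/3\}$. Apply \eqref{eq:invariant} with $\Omega$ in the role of $P$, and then Lemma~\ref{lem:converse}:
\[
T_\eps(P)\le T_{\delta/2}(P)=O\bigl(T_\delta(\Omega)\bigr)=O(\eps|\Omega|/f).\qedhere
\]
\end{proof}

\begin{remark}[An efficient encoder]\label{rem:efficient}
Lemma~\ref{lem:sim} also gives a formula for sensitivities, up to constants, in every metric. Let $Q$ have optimal loss $\Delta>0$; the case $\Delta=0$ is immediate. Put $g_{q,r}=(r-d(\cdot,q))_+$ and
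\[\widehat\sigma(q)=\sup_{r>0}\frac{w_qr^2}{\Delta+Q[g_{q,r}^2]}.\]
If $d_S(q)=r$, then $d_S\ge g_{q,r}$, so $\sigma_Q(q)\le2\widehat\sigma(q)$. Conversely, Lemma~\ref{lem:sim} applied to $g_{q,r}$ gives $w_qr^2\le\sigma_Q(q)\,K(Q[g_{q,r}^2]+2\Delta)$. So $\widehat\sigma(q)\le2K\sigma_Q(q)$.

The ratio is piecewise rational in $r$ with at most $|Q|$ pieces, and one constant-factor clustering \cite{JV} approximates $\Delta$. Hence a $0$-certificate of mass $O(T(Q))$ is computable in polynomial time. If $Q$ is an $(\eps/2)$-coreset of $P$, then $T(Q)=O(T(P))$ by Lemma~\ref{lem:transport}. So $Q$ can be made fault-tolerant in polynomial time with $O(fT(P)/\eps)$ extra entries.
\end{remark}

\section{Decoding Without Sensitivities}

We use the following standard fact \cite{Roth}. Over a field with at least $N$ elements, the Reed--Solomon code of length $N$ and dimension $N-2f$ corrects $e$ errors and $r$ erasures in polynomial time whenever $2e+r\le2f$. The same holds for any known coset of the code.

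\begin{proof}[Proof of Theorem~\ref{thm:code}]
\emph{Encoding.} Write entry $i$ as an element $z_i\in\mathbb F_{2^D}$, where $D=O(B+\log N)$ and $2^D\ge N$. Let $h$ be the syndrome of $z=(z_1,\dots,z_N)$ for the code above. It has $2fD$ bits. Encode $h$ as a codeword $(y_1,\dots,y_N)$ of the corresponding code over $\mathbb F_{2^b}$, where
\[b=\max\{\lceil\log_2N\rceil,\ \lceil2fD/(N-2f)\rceil\}.\]
Represent the pair $(i,y_i)$ by an integer $t_i\in[1,N2^b]$. We may assume that $\eta$ is a power of two. Store entry $i$ with weight $w_i+\zeta_i$, where
\[\zeta_i=\eta\,2^{-2B-2}\,\frac{t_i}{N2^b}\le\eta w_i.\]
If $N\ge3f$, then $b=O(D)$, which gives the stated bit length.

\emph{Decoding.} Distinct fractions with denominators at most $2^B$ differ by at least $2^{-2B}$. So continued fractions recover $w_i$ and $\zeta_i$ from a stored weight, and with them the triple $(i,z_i,y_i)$. Discard received entries that do not parse in this way. Declare position $i$ erased unless exactly one remaining entry carries the index $i$.

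Let $I$ be the set of indices of the overwritten entries, and let $I'$ be the set of indices claimed by their replacements. Errors lie in $I\cap I'$. Erasures lie in $I\cup I'$ and are disjoint from the errors. Hence
\[2e+r\le|I\cap I'|+|I\cup I'|=|I|+|I'|\le2f.\]
We can therefore decode $y$ and obtain $h$. We then decode $z$ in the coset with syndrome $h$.

For the variant, store entry $i$ twice, with weights $(w_i+\zeta_i)/2$ and $(w_i-\zeta_i)/2$. The decoder doubles the weights and uses only the entries whose offset is positive. The analysis is unchanged.
\end{proof}

\paragraph{Filtering decoders.}
Let $\Omega$ be $(f,\delta)$-resilient with $\delta\le1/4$. Then $|\Omega|\ge4f$. Encode it with $\eta=\delta$. The decoder reconstructs the stored multiset and returns its intersection with the received one. The output misses at most $f$ stored entries and contains nothing else. So its loss, like that of the stored multiset, lies in $(1\pm\delta)L_\Omega$. This decoder can replace Lemma~\ref{lem:decode} in both size theorems, and it never evaluates the objective.

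\paragraph{Unrestricted decoders.}
Take any coreset of size $m$, and split entries if necessary to reach $2f+1$. By Theorem~\ref{thm:code}, $\max\{m,2f+1\}$ entries suffice for exact recovery, with an arbitrarily small loss in accuracy.

Neither term can be lowered. The stored summary must itself be a coreset. Moreover, consider $2f+1$ inputs, no two of which share a coreset. If each summary has between $1$ and $2f$ entries, two summaries have equal size. The adversary can turn both into the same multiset by taking half of the entries from each, so no single decoder handles both inputs.

\paragraph{Fair clustering and directional width.}
The variant with $2N$ entries preserves the weight at every location. It therefore applies to fair and capacitated clustering, where masses must be exact (see \cite{PSSW}), and to directional width. For these problems, $2\max\{m,2f+1\}$ entries suffice with an unrestricted decoder. With a filtering decoder, directional width needs the multiplicative overhead (Appendix~\ref{app:width}).

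\appendix
\section{Separating Examples}

\subsection{Smooth Sensitivity Can Be Much Smaller}\label{app:gap}

\paragraph{Least squares.}
Let $P=\{\pm1\}^d$ with weights $2^{-d}$, and let $\ell_p(x)=\langle p,x\rangle^2$. Then $L_P(x)=\|x\|^2$ and $T=d$. For a unit vector $x$ and uniform $p$, Hoeffding's inequality gives $\Pr[\langle p,x\rangle^2>t]\le2e^{-t/2}$. Hence $\E(\langle p,x\rangle^2-t)_+\le4e^{-t/2}$, and $T_\eps\le2\ln(4/\eps)$.

A uniform sample of size $O(d/\eps^2)$ is an $\eps$-coreset \cite[Theorem~4.6.1]{Ver}. So Theorem~\ref{thm:general} gives size $O(d/\eps^2+f\log(1/\eps)/\eps)$, whereas \eqref{eq:old} gives $O(d/\eps^2+fd/\eps)$. Any input with Gram matrix $M$ has the exact coreset $\{M^{1/2}p:p\in P\}$. The improved bound therefore holds for all least-squares inputs when arbitrary rows may be stored.

\paragraph{Euclidean $k$-means.}
Let $V$ be a finite $1$-net of the sphere of radius $\sqrt n$ in $\mathbb R^n$, and let $k=|V|$. Draw $x$ uniformly from the sphere and $j$ uniformly from $\{1,\dots,2k\}$. Let $u(x)\in V$ be nearest to $x$. Take $P$ to be the distribution of $p=(u(x),e_j)\in\mathbb R^{n+2k}$. The last $2k$ coordinates alone force $L:=L_P(S)\ge1/2$ for every $S$.

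The function $G(x)=d_S((x,0))$ is $1$-Lipschitz and differs from $d_S(p)$ by at most $\sqrt2$. By concentration on the sphere \cite[Theorem~5.1.4]{Ver}, $Z=(G-\E G)_+$ satisfies $\Pr[Z>t]\le2e^{-\Omega(t^2)}$. Since $\E G\le\sqrt L+\sqrt2$, we get $d_S(p)\le5\sqrt L+Z$, and so $d_S(p)^2\le50L+2Z^2$. Integrating the tail of $Z$ shows that $s_p=O(\log(1/\eps))\,w_p$ is an $\eps$-certificate. Thus $T_\eps=O(\log(1/\eps))$.

Now fix $u\in V$ and take $S=\{(u',0):u'\in V,\ \|u'-u\|>\sqrt n/2\}$. The omitted net points carry weight $e^{-\Omega(n)}$, so $L=O(1)$. Meanwhile $d_S((u,e_j))^2\ge n/4$. Hence $T=\Omega(n)$.

\subsection{Theorem~\ref{thm:kmeans} Fails for General Objectives}\label{app:counter}

Fix $r\ge1$ and let $n=2(f+1)r$. The domain and the input both consist of unit-weight points $p_1,\dots,p_n,q_1,\dots,q_r$. A solution is a pair $(I,i)$, where $I\subseteq[n]$, $|I|=n/2$ and $i\in[r]$. The points $p_j$ with $j\in I$ and the point $q_i$ have loss $1$, and all other points have loss $0$. Every solution has total loss $n/2+1$, so $T\le4$. The points $q_i$, each with weight $n/2+1$, form an exact coreset of size $r$.

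Let $\Omega$ be an $f$-fault-tolerant $\eps$-coreset with $\eps<1$ and $|\Omega|\le n/2$. Choose $I$ to avoid every $p_j$ in $\Omega$. On the solution $(I,i)$, only copies of $q_i$ have positive loss, so there must be more than $f$ of them. Hence $N^\star\ge(f+1)r$, although $m^\star\le r$ and $T\le4$.

\subsection{Directional Width with a Filtering Decoder}\label{app:width}

Fix $d\ge2$. Let $P=-P$ be a subset of the unit sphere in $\mathbb R^d$ with pairwise distances above $2\sqrt\eps$ and $|P|=\Omega(\eps^{-(d-1)/2})$. This matches the worst-case size of an ordinary coreset for directional width \cite{AHV}.

Suppose a summary made of input points stores some $p\in P$ at most $f$ times. The adversary moves these copies to $-p$. Every remaining point $q$ then has $-1\le\langle q,p\rangle<1-2\eps$. So every sub-multiset has width below $2(1-\eps)$ in direction $p$, while $P$ has width $2$. A fault-tolerant summary therefore needs $(f+1)|P|$ entries.

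\end{document}
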